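\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clry}[thm]{Corollary}
\newtheorem{deft}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SB}{\mathcal{T}_h}

\begin{document}
\title[Stability for the light ray transform]{Logarithmic stability for the light ray transform on analytic spacetimes and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate a function on a real analytic globally hyperbolic spacetime by its integrals over the light rays that reach a small observation region. The modulus of continuity is a single logarithm and its exponent is optimal. No assumption is made on symmetries, convex foliations or conjugate points. As a consequence we obtain a stability estimate for a time-dependent potential in the wave equation.
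\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with the stable recovery of a function on a curved spacetime from its integrals over null geodesics. The question arises in cosmology \cite{LOSU1}. It also arises in inverse problems for the wave equation: Stefanov and Yang \cite{SY} showed that boundary measurements determine such integrals of a time-dependent potential with H\"older stability, so that what remains is to invert the integral transform stably.

Throughout, $(M,g)$ is a connected, real analytic, globally hyperbolic spacetime of dimension $n\geq3$ and signature $(-,+,\dots,+)$. We write $I^\pm$ and $J^\pm$ for the chronological and causal future and past. Lengths and Sobolev norms refer to an auxiliary Riemannian metric. For a relatively compact open set $W$, let $Z_W$ be the manifold of past-directed null vectors of unit length based in $W$. If $\gamma_v:[0,b_v)\to M$ is the maximal geodesic with initial velocity $v$, the light ray transform of a compactly supported function is
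$$ Lf(v)=\int_0^{b_v}f(\gamma_v(r))\,\dd r,\qquad v\in Z_W. $$
These are the integrals available to observers located in $W$.

The transform $L$ does not see timelike singularities, and conjugate points may cancel the spacelike ones \cite{LOSU2}. Most inversion results therefore use a symmetry. In Minkowski space the Fourier slice theorem and analytic continuation give estimates of logarithmic type, see Ben A\"icha \cite{BA} and Kian \cite{Ki}. On static and stationary spacetimes, a Fourier transform in time leads to injectivity under assumptions on the spatial geometry \cite{FIKO,FIO}. Vasy and Wang \cite{VW} obtained Lipschitz stability for functions which solve a wave equation. Without symmetry the basic result is the following support theorem, which we recall informally.

\begin{thm}[Stefanov \cite{St}]
On a real analytic Lorentzian manifold, suppose that the support of $f$ is swept out from the outside by timelike hypersurfaces which are strictly convex with respect to null geodesics. If the integrals of $f$ vanish near the null geodesics tangent to these hypersurfaces, then $f=0$.
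\end{thm}

The proof follows the microlocal method of Boman and Quinto \cite{BQ}. It was extended to analytic double fibration transforms by Mazzucchelli, Salo and Tzou \cite{MST}, see also \cite{HS}. These results are qualitative. Stability and instability for $L$ are the subject of the recent preprint \cite{BMO}. To our knowledge, no estimate was available on a general analytic globally hyperbolic spacetime. Our main result provides one, with restricted data.

\begin{thm}\label{th:main}
Let $K\subset M$ be compact, and let $W$ be a connected, relatively compact open set disjoint from $K$. Assume that
\begin{equation}\label{start}
J^-(p_0)\cap K=\varnothing\quad\text{for some }p_0\in W.
\end{equation}
Let $\omega\subset I^-(W)$ be compact and let $s>0$. There is a constant $C$ such that
\begin{equation}\label{est}
\|f\|_{L^2(\omega)}\leq C|\log\delta|^{-s}
\end{equation}
whenever $f$ is supported in $K$, $\|f\|_{H^s}\leq1$ and $\|Lf\|_{L^1(Z_W)}\leq\delta<1/2$. If $K\cap\omega$ has interior points, the modulus in \eqref{est} is optimal up to the value of $C$.
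\end{thm}

For instance, $W$ may be an arbitrarily thin tube around the world line of an observer who initially does not see $K$. The estimate then holds on compact subsets of the whole past of the tube, which is all that the data can depend on. Condition \eqref{start} cannot be dropped. In Minkowski space, take $f=a(t)\chi(x)$ supported before $W$, with $\int a=0$ and $\chi=1$ on a large ball. Then $Lf=0$ on $Z_W$.

\begin{clry}\label{cor:full}
Assume that the Cauchy hypersurfaces of $M$ are not compact. For every compact set $K$ there is a set $W$, lying later than $K$, for which $Lf$ consists of integrals over entire null geodesics and \eqref{est} holds with $\omega=K$.
\end{clry}

The same function $a(t)$ on $\R\times\mathbf S^{n-1}$ shows that this fails for compact Cauchy hypersurfaces.

We turn to the wave equation. Let $t$ be a smooth Cauchy temporal function \cite{BS}. Choose $t_0<t_1$ with $K\cup\overline W\subset\{t>t_1\}$, and put $Q=J^-(\overline W)\cap\{t_0\leq t\leq t_1\}$. If $E_q$ is the retarded Green operator of $\Box_g+q$, the measurements are
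$$ \Lambda_q:L^2(Q)\to L^2(W),\qquad \Lambda_qF=(E_qF)|_W. $$

\begin{thm}\label{th:wave}
Let $K,W,\omega,s$ be as in Theorem \ref{th:main} and let $A>0$. There is a constant $C$ such that
$$ \|q_1-q_2\|_{L^2(\omega)}\leq C|\log\delta|^{-s} $$
for all $q_1,q_2$ supported in $K$ with $\|q_i\|_{C^1}+\|q_i\|_{H^s}\leq A$ and $\|\Lambda_{q_1}-\Lambda_{q_2}\|\leq\delta<1/2$.
\end{thm}

The method comes from the quantitative Helgason--Holmgren theorem of Caro, Dos Santos Ferreira and Ruiz \cite{CDR} for integrals over hyperplanes. There the data bound the Segal--Bargmann transform near a conormal to the support. The maximum principle behind Kashiwara's Watermelon theorem then carries this bound to real points, where the transform is a Gaussian convolution. We use this mechanism at a real exponential weight, as in \cite{DKSU}.

Three further steps are needed.
\begin{itemize}
\item The phases are curved. Changes of phase belong to Sj\"ostrand's theory \cite{Sj}; we prove the version we need by a rescaling argument.
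\item The local estimate has to be repeated without piling up logarithms. For this we propagate the smallness of low frequencies, an idea used in unique continuation by Laurent and L\'eautaud \cite{LL} and by Bosi, Kurylev and Lassas \cite{BKL}.
\item Convexity is not assumed. We create it by tilting the first light cone that touches the unknown set. Such first arrivals are familiar from \cite{KLU}.
\end{itemize}
The proof uses compactness and gives no explicit value of $C$. The example showing optimality is of a known type, compare \cite{KRS,BMO}.

Section \ref{sec:holm} contains the Holmgren theorem for curved phases. We apply it to light rays in Section \ref{sec:rays} and to the wave equation in Section \ref{sec:wave}.

\section{A quantitative Holmgren theorem for curved phases}\label{sec:holm}

In this section $(f_j)$ is a bounded sequence in $L^2(M)$ with supports in a compact set $K$, and $\lambda_j\to\infty$. Later $\e^{-\lambda_j}$ will be the size of the data.

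\subsection{The low frequency support}

A \emph{scale} is a sequence of positive integers $N=N_j$ with $N_j\to\infty$ and $N_j/\lambda_j\to0$. We write $h=1/N$. Numbers $c_j$ are \emph{negligible} if $h\log|c_j|\to-\infty$. Thus $C^N\e^{-\lambda_j}$ is negligible at every scale. Smooth functions $\psi_j$ on an analytic manifold are \emph{admissible} if they are supported in a fixed compact set and satisfy
$$ |\d^\alpha\psi_j|\leq C^NN^{|\alpha|},\qquad|\alpha|\leq N, $$
on compact subsets of analytic charts.

Admissibility is preserved by products and by integration in some of the variables. By Cauchy's inequalities, it is preserved under multiplication by functions which are holomorphic and $O(C^N)$ in a fixed complex neighbourhood of the support. It is also preserved by analytic changes of variables, uniformly over bounded holomorphic families. Indeed, the Taylor polynomial of order $N$ of $\psi_j$ at any point is $O(C^N)$ on a fixed complex ball, and Cauchy's inequalities apply to its composition with the change of variables.

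By \emph{cutoffs} we mean functions $0\leq\chi_N\leq1$ which equal $1$ on a fixed neighbourhood of a given compact set, are supported in a slightly larger one, are bounded in $C^\infty$, and satisfy $|\d^\alpha\chi_N|\leq(CN)^{|\alpha|}$ for $|\alpha|\leq N$. They are obtained from \cite[Theorem 1.4.2]{Ho} by convolving with a fixed mollifier. They are admissible and yield admissible partitions of unity.

\begin{deft}
The \emph{low frequency support} $K_*$ is the complement of the set of points having a neighbourhood $V$ with the following property. At every scale, $\int f_j\psi_j\,\dd V_g$ is negligible for all admissible $\psi_j$ supported in a compact subset of $V$.
\end{deft}

The set $K_*$ is a compact subset of $K$. In exponential estimates it plays the role of the support.

\begin{lem}\label{lem:supp}
{\rm(a)} Let $\Gamma$ be an analytic submersion into $M$, and let $\psi_j$ be admissible and supported in a compact set whose image misses $K_*$. Then $\int(f_j\circ\Gamma)\psi_j$ is negligible.

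{\rm(b)} Let $a_j$ be admissible, uniformly bounded and supported in a compact subset $A$ of a chart. Let $\phi_j$ be holomorphic and uniformly bounded in a complex neighbourhood of $A$. Then
$$ \limsup h\log\Big|\int f_ja_j\e^{\phi_j/h}\,\dd x\Big|\leq\limsup\max_{A\cap K_*}\re\phi_j. $$
\end{lem}

\begin{proof}
For (a), use a partition of unity and coordinates in which $\Gamma$ is a projection, and integrate along the fibres. For (b), insert cutoffs equal to $1$ near $A\cap K_*$ and supported within distance $\eps$ of that set. The part which carries them is bounded by $C\exp((\max_{A\cap K_*}\re\phi_j+C\eps)/h)$. The other part is negligible by (a). Now let $\eps\to0$.
\end{proof}

Since the lemma applies to arbitrary sequences of parameters, its conclusions are uniform for parameters in compact sets.

\subsection{From a curved phase to the Segal--Bargmann transform}

We work in a closed ball $B$ centred at the origin of an analytic chart, and write $x=(x',x_n)$ and $z^2=z_1^2+\dots+z_n^2$. Let $\phi(x,\theta)$ and $w(x,\theta)$ be holomorphic near $B\times\{0\}\subset\C^n\times\C^k$, with $\phi(x,0)$ real for $x\in B$. We assume that, for some $a>0$,
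\begin{gather}
K_*\cap B\subset\{x_n\leq0\},\label{H1}\\
\phi(0,0)=0,\quad\d_x\phi(0,0)=\xi^0:=ae_n,\quad\phi(x,0)\leq ax_n-|x|^2\text{ on }B,\label{H2}\\
w(0,0)\neq0,\qquad\operatorname{rank}\d_\theta\d_x\phi(0,0)=n.\label{H3}
\end{gather}
Fix cutoffs $\chi_N$ supported in $\frac12B$ and equal to $1$ near $0$, and set
$$ I_j(\theta)=\int\chi_Nf_j\,\e^{\phi(x,\theta)/h}w(x,\theta)\,\dd x. $$
The smallness of the data will take the following form: there are $c_0,\theta_0>0$ such that, at every scale,
\begin{equation}\label{H4}
\limsup h\log\sup_{|\theta|\leq\theta_0}|I_j(\theta)|\leq-c_0.
\end{equation}

The Segal--Bargmann transform is $\SB f(z)=\int\e^{-(z-x)^2/2h}f(x)\,\dd x$. It is convenient to work with the entire functions
$$ u_j(\xi)=\e^{\xi^2/2h}\,\SB(\chi_Nf_j)(\xi)=\int\e^{(x\cdot\xi-x^2/2)/h}\chi_Nf_j\,\dd x. $$
By \eqref{H1} and Lemma \ref{lem:supp}(b), locally uniformly in $\C^n$,
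\begin{equation}\label{apriori}
h\log|u_j(\xi)|\leq\Phi(\xi)+o(1),\qquad\Phi(\xi)=\tfrac12|\re\xi'|^2+\tfrac12\min(\re\xi_n,0)^2.
\end{equation}

\begin{prop}\label{prop:micro}
Assume \eqref{H1}--\eqref{H4}. There are $r\in(0,a)$ and $c>0$ such that, at every scale and for large $j$,
$$ h\log|u_j(\xi)|\leq\Phi(\xi)-c\quad\text{when }|\xi-\xi^0|\leq r/2. $$
\end{prop}

\begin{proof}
We choose constants $R,r_1,\kappa,\eps,r$ in this order. None of them depends on the scale.

\emph{Step 1: an identity.} Let $\tilde\chi_N$ be cutoffs supported in $B$ and equal to $1$ near $\frac12B$. For $\theta$ near $0$ and $\xi$ near $\xi^0$ put
$$ S(y)=\phi(y,\theta)+y^2/2-y\cdot\xi,\qquad b(\eta)=\int\tilde\chi_N\,w\,\e^{(S(y)-iy\cdot\eta)/h}\,\dd y. $$
Fourier inversion gives
\begin{equation}\label{planch}
I_j(\theta)=(2\pi h)^{-n}\int_{\R^n}u_j(\xi+i\eta)\,b(\eta)\,\dd\eta.
\end{equation}
We have $|u_j(\xi+i\eta)|\leq C^N$, and $N$ integrations by parts give $|b(\eta)|\leq(C/|\eta|)^N$. Fix $R\geq1$ so large that the region $|\eta|>R$ contributes $O(\e^{-N})$ to \eqref{planch}.

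\emph{Step 2: a change of contour.} Let $S_0$ be the function $S$ for $\theta=0$, $\xi=\xi^0$. By \eqref{H2}, $S_0(y)\leq-|y|^2/2$ on $B$, so $A=-S_0''(0)\geq\mathrm{Id}$. Choose $r_1$ such that $\{|y|\leq2r_1\}\subset\frac12B$ and $\|S''(y)+A\|\leq1/4$ for complex $|y|\leq2r_1$ and all $(\theta,\xi)$ close to $(0,\xi^0)$.

Let $\sigma\in C_0^\infty(\{|y|<2r_1\})$ take values in $[0,1]$ and equal $1$ for $|y|\leq r_1$. Given $x_*\in\C^n$ and $|\eta|\leq R$, move the contour in $b(\eta)$ to
$$ y+i\sigma(y)(\im x_*-\kappa\eta),\qquad y\in\R^n. $$
This only affects a region where $\tilde\chi_N=1$. Suppose that $\kappa$ is small, and then that $|x_*|$, $|\theta|$ and $|\xi-\xi^0|$ are small. On the part $|y|\geq r_1$ of the contour, the real part of $S(z)-iz\cdot\eta$ is at most $-r_1^2/4$. Hence
$$ b(\eta)=b_1(\eta)+O(\e^{-r_1^2/4h}), $$
where $b_1$ is the integral over the points $z=x_*+t-i\kappa\eta$ with $t$ real and $|t+\re x_*|\leq r_1$. At these points Taylor's formula gives, if $\kappa(\|A\|+1)\leq1$,
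\begin{multline}\label{dom}
\re(S(z)-iz\cdot\eta)\leq\re(S(x_*)-ix_*\cdot\eta)\\
+|S'(x_*)|(|t|+\kappa|\eta|)-\frac{|t|^2}4-\frac{\kappa|\eta|^2}2.
\end{multline}
By \eqref{H4}, \eqref{apriori} and \eqref{planch}, there is $c_1>0$ such that
\begin{equation}\label{small}
h^{-n}\int_{|\eta|\leq R}u_j(\xi+i\eta)\,b_1(\eta)\,\dd\eta=O(\e^{-c_1/h}),
\end{equation}
uniformly for $(x_*,\theta,\xi)$ in a fixed neighbourhood of $(0,0,\xi^0)$.

\emph{Step 3: rescaling at a maximum.} Put $\eps=\kappa/4$ and
$$ \Psi(\xi)=\tfrac12|\re\xi'|^2+\eps\big(|\xi-\xi^0|^2-r^2/2\big). $$
We claim that, if $r$ is small, the maximum $m_j$ of $|u_j|\e^{-\Psi/h}$ over $|\xi-\xi^0|\leq r$ is at most $1$ for large $j$. This gives the proposition with $c=\eps r^2/4$.

Suppose that $m_j>1$ along a subsequence, and let the maximum be attained at $\xi_j$. By \eqref{apriori}, $|\xi_j-\xi^0|\leq3r/4$ for large $j$. For the same reason, the bound $|u_j|\leq m_j\e^{\Psi/h}$ extends to any fixed compact subset of $\{\re\xi_n>0\}$. Since $\Psi$ is quadratic,
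$$ \Psi(\xi_j+\zeta)=\Psi(\xi_j)+\re(x_j\cdot\zeta)+\tfrac12|\re\zeta'|^2+\eps|\zeta|^2 $$
for some $x_j\in\C^n$ with $|x_j|\leq2r$. The entire functions
$$ U_j(\zeta)=\e^{-x_j\cdot\zeta/\sqrt h}\,u_j(\xi_j+\sqrt h\zeta)/u_j(\xi_j) $$
are therefore locally bounded, and
$$ U_j(0)=1,\qquad|U_j(i\eta)|\leq\e^{\eps|\eta|^2}\quad\text{for }\eta\in\R^n,\ \sqrt h|\eta|\leq R. $$
Passing to a subsequence, we may assume that $\xi_j$ and $x_j$ converge, and that $U_j$ converges locally uniformly to an entire function $U$ with $U(0)=1$.

By \eqref{H3} there is a holomorphic function $\theta(x,p)$ near $(0,\xi^0)$ with $\theta(0,\xi^0)=0$ and $\d_x\phi(x,\theta(x,p))=p$. Fix $\beta\in\C^n$ and use \eqref{small} with
$$ x_*=x_j,\qquad\xi=\xi_j,\qquad\theta=\theta(x_j,\xi_j-x_j+\sqrt h\beta). $$
Then $\theta=O(r)$ for large $j$, $S(x_j)=O(r)$ and $S'(x_j)=\sqrt h\beta$. The limits $A_\infty$ of $-S''(x_j)$ and $w_\infty$ of $w(x_j,\theta)$ do not depend on $\beta$, and $\re A_\infty>0$. Since $|u_j(\xi_j)|\geq\e^{-\eps r^2/2h}$, we can fix $r$ so small that $w_\infty\neq0$ and
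$$ |u_j(\xi_j)\e^{S(x_j)/h}|\geq\e^{-c_1/2h}. $$

Divide \eqref{small} by $u_j(\xi_j)\e^{S(x_j)/h}$ and replace $(t,\eta)$ by $\sqrt h(t,\eta)$. By \eqref{dom}, the integrand is bounded by a constant times
$$ \exp\big(|\beta|(|t|+\kappa|\eta|)-|t|^2/4-\kappa|\eta|^2/4\big). $$
Dominated convergence yields, with $z=t-i\kappa\eta$,
$$ \iint U(i\eta)\,\e^{-\frac12A_\infty z\cdot z+(\beta-i\eta)\cdot z}\,\dd t\,\dd\eta=0. $$
Computing the Gaussian integral in $t$ and taking $\beta=A_\infty y$, we find
$$ \int U(i\eta)\,\e^{-\frac12A_\infty^{-1}\eta\cdot\eta}\,\e^{-iy\cdot\eta}\,\dd\eta=0\qquad\text{for all }y\in\R^n. $$
The integral converges absolutely, by the bound above with $\beta=0$. Hence $U$ vanishes on $i\R^n$, which contradicts $U(0)=1$.
\end{proof}

\subsection{Reaching the real domain}

We can now prove the main result of this section. Its conclusion is of the same nature as the hypothesis \eqref{H1}, so nothing is lost when it is used repeatedly.

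\begin{thm}\label{th:holm}
If \eqref{H1}--\eqref{H4} hold, then $0\notin K_*$.
\end{thm}

\begin{proof}
We start with the Watermelon argument. For real $|\xi'|\leq r/4$, the function
$$ F_j(z)=h\log|u_j(\xi',z)|-|\xi'|^2/2 $$
is subharmonic on $\C$. By Proposition \ref{prop:micro}, $F_j\leq-c$ on the circle $|z-a|=r/4$. By \eqref{apriori}, $F_j\leq d^2/2+o(1)$ on the circle $|z-a|=a+d$, for any $d>0$. The three circles theorem gives, for $|z-a|\leq a+d/2$,
$$ F_j(z)\leq-c\,\frac{\log\big((a+d)/(a+d/2)\big)}{\log\big(4(a+d)/r\big)}+\frac{d^2}2+o(1). $$
The gain is of order $d$ and the loss is of order $d^2$. Fixing $d$ small, we obtain $c_2>0$ and a real neighbourhood $V$ of $0$ such that, at every scale and for large $j$,
\begin{equation}\label{real}
|\SB(\chi_Nf_j)(x)|\leq\e^{-c_2/h},\qquad x\in V.
\end{equation}
We shrink $V$ so that all the $\chi_N$ equal $1$ on it.

It remains to undo the Gaussian convolution. Let $N$ be a scale and let $\psi_j$ be admissible and supported in $V$. For a positive integer $\Lambda$ we use \eqref{real} at the scale $\Lambda N$, so that from now on $h=1/(\Lambda N)$. Put $m=\lfloor N/2\rfloor$ and
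$$ G=(2\pi h)^{-n/2}\SB=\e^{h\Delta/2},\qquad\tilde\psi_j=\sum_{l<m}\frac{(-h\Delta/2)^l}{l!}\,\psi_j. $$
The function $\tilde\psi_j$ is supported in $V$. We have $0\leq1-\e^{-y}\sum_{l<m}y^l/l!\leq y^m/m!$ for $y\geq0$. Plancherel's theorem and admissibility thus give
$$ \|\psi_j-G\tilde\psi_j\|_{L^2}\leq\frac{(h/2)^m}{m!}\|\Delta^m\psi_j\|_{L^2}\leq C_1^N\Lambda^{-m},\qquad\|\tilde\psi_j\|_{L^1}\leq C_1^N, $$
with $C_1$ independent of $\Lambda$. With $g_j=\chi_{\Lambda N}f_j$ we have
$$ \int f_j\psi_j\,\dd x=\int(Gg_j)\,\tilde\psi_j\,\dd x+\int g_j\,(\psi_j-G\tilde\psi_j)\,\dd x. $$
It follows that
$$ \limsup\frac1N\log\Big|\int f_j\psi_j\,\dd x\Big|\leq\log C_1-\min\big(c_2\Lambda,\tfrac12\log\Lambda\big). $$
Letting $\Lambda\to\infty$ completes the proof.
\end{proof}

\section{First application: light rays reaching an observer}\label{sec:rays}

We use the following facts from causality theory, see \cite[Chapters 10 and 14]{ON}. For compact $A$ the set $J^+(A)$ is closed, and every past-inextendible causal curve eventually leaves it for good. The endpoints of a causal curve are chronologically related unless the curve is, up to parametrization, a null geodesic on which no interior point is conjugate to an endpoint.

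\subsection{Existence of grazing rays}

Let $\gamma:[0,b)\to M$ be a maximal past-directed null geodesic. We say that it \emph{grazes} a compact set $A$ at $x_0=\gamma(r_0)\in A$, where $r_0>0$, if it meets $A$ at no other parameter and there is a smooth function $\rho$ near $x_0$ such that
\begin{gather*}
\rho(x_0)=0,\qquad\rho\leq0\text{ on }A,\qquad\dd\rho(x_0)\text{ is spacelike},\\
(\rho\circ\gamma)'(r_0)=0,\qquad(\rho\circ\gamma)''(r_0)>0.
\end{gather*}

\begin{lem}\label{lem:graze}
Let $A$ be compact, and let $p\notin A$ satisfy $I^-(p)\cap A=\varnothing$ and $J^-(p)\cap A\neq\varnothing$. Every neighbourhood $W$ of $p$ contains the initial point of a geodesic which grazes $A$.
\end{lem}

\begin{proof}
There is a past-directed null geodesic $\beta$ from $p$ which meets $A$. Choose a point $p'\in W$ of $\beta$, after $p$ and before the first point of $A$. Parametrize $\beta$ so that $\beta(0)=p'$, and let $\ell>0$ be the last parameter with $\beta(\ell)\in A$. No point of $\beta((0,\ell])$ is conjugate to $p'$, since otherwise $\beta(\ell)\in I^-(p)$. Choose $0<\ell_1<\ell<\ell_2$ such that $\beta([0,\ell_1])$ misses $A$ and $\beta((0,\ell_2])$ has no point conjugate to $p'$.

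Let $\mu$ be a future-directed timelike curve with $\mu(0)=p'$. In the absence of conjugate points, the past light cones of the points $\mu(\tau)$ foliate a compact neighbourhood $\mathcal N$ of $\beta([\ell_1,\ell_2])$; here we only use generators close to $\beta$. Let $u$ be the smooth function on $\mathcal N$ which equals $\tau$ on the cone of $\mu(\tau)$. Its gradient is null, past-directed and tangent to the generators. We rescale the parameter so that $\dot\beta=\nabla u$.

The points of $\mathcal N$ where $u<0$ belong to $I^-(p)$. So do the points where $u=0$ which are not on $\beta$, because they are joined to $p$ by a broken null geodesic. Hence
\begin{equation}\label{touch}
u\geq0\text{ on }A\cap\mathcal N,\qquad A\cap\mathcal N\cap\{u=0\}=A\cap\beta([\ell_1,\ell]).
\end{equation}
The eikonal equation gives $\nabla^2u(\nabla u,\cdot)=0$. For past-directed null vectors $v$ near $\nabla u$, the quantity $-\dd u(v)$ is comparable to the squared distance from $v$ to the line $\R\nabla u$. Therefore, for such $v$,
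\begin{equation}\label{hess}
|\nabla^2u(v,v)|\leq-C_0\,\dd u(v).
\end{equation}

Let $\tilde r$ be a smooth function on $\mathcal N$ with $\tilde r(\beta(r))=r$. Fix $\Lambda>C_0$ and put
$$ F_\eps=u-\eps\,\e^{-\Lambda\tilde r}. $$
Let $x_\eps$ minimize $F_\eps$ on $A\cap\mathcal N$. By \eqref{touch}, $x_\eps$ tends to a point $\beta(r_0)$ with $\ell_1<r_0\leq\ell$, along a sequence $\eps\to0$. At $x_\eps$ we have $\dd F_\eps(\nabla u)>0$. On the other hand, $\dd F_\eps$ is negative for small $\eps$ on past null directions at any fixed positive distance from that of $\nabla u$. Since $n\geq3$, the intermediate value theorem gives past-directed null vectors $v_\eps\to\dot\beta(r_0)$ at $x_\eps$ with $\dd F_\eps(v_\eps)=0$. The covector $\dd F_\eps(x_\eps)$ changes sign on the past null cone, so it is spacelike.

Let $\gamma$ be the geodesic with $\gamma(r_0)=x_\eps$ and $\dot\gamma(r_0)=v_\eps$. It converges to $\beta$ in $C^2$ on compact intervals. On $[\ell_1,\ell_2]$ put
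$$ m=-(u\circ\gamma)',\qquad k=-(\e^{-\Lambda\tilde r}\circ\gamma)'. $$
For small $\eps$ we have $k>0$ and $k'/k=-\Lambda+o(1)$. Moreover $m(r_0)=\eps k(r_0)>0$, and $|m'|\leq C_0m$ by \eqref{hess}. Thus $m>0$ and $(m/k)'>0$. Since
$$ (F_\eps\circ\gamma)'=k\,(\eps-m/k), $$
the function $F_\eps\circ\gamma$ has a nondegenerate maximum at $r_0$ and is strictly smaller elsewhere on $[\ell_1,\ell_2]$. On this interval, $\gamma$ therefore meets $A$ only at $r_0$.

Choose $\ell_3>\ell_2$ with $\beta(\ell_3)\notin J^+(A)$. For small $\eps$, the curve $\gamma$ starts in $W$, misses $A$ on $[0,\ell_1]\cup[\ell_2,\ell_3]$, and is outside $J^+(A)$ from $\ell_3$ on. Hence it grazes $A$, with $\rho=F_\eps(x_\eps)-F_\eps$.
\end{proof}

\subsection{From the light ray transform to a curved phase}

Let $f_j$, $\lambda_j$ and $K_*$ be as in Section \ref{sec:holm}.

\begin{prop}\label{prop:ray}
Assume that $W\cap K=\varnothing$ and $\|Lf_j\|_{L^1(Z_W)}\leq\e^{-\lambda_j}$. Then no geodesic starting in $W$ grazes $K_*$.
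\end{prop}

\begin{proof}
Suppose that $\gamma$ grazes $K_*$ at $x_0$. Shift the parameter so that $\gamma(0)=x_0$ and the initial point is $\gamma(r_-)\in W$. Choose $r_+>0$ with $\gamma(r_+)\notin J^+(K)$. We shall verify \eqref{H1}--\eqref{H4} at $x_0$, which contradicts Theorem \ref{th:holm}.

\emph{Coordinates.} In an analytic chart centred at $x_0$, replace $\rho$ by its second order Taylor polynomial minus a small multiple of $|x|^2$. The properties of $\rho$ are preserved near $x_0$, and $\rho$ is now analytic. Take analytic coordinates centred at $x_0$ with $x_n=\rho$ and $\dd x_1(\dot\gamma(0))=1$. Then \eqref{H1} holds.

Write $Y=(Y_2,\dots,Y_n)$ for the coordinates on $\{x_1=0\}$. Parametrize analytically the null vectors at $(0,Y)$ which are near $\dot\gamma(0)$ and satisfy $\dd x_1(v)=1$ as $v(Y,\sigma)$, where $\sigma\in\R^{n-2}$ and $v(0,0)=\dot\gamma(0)$. For $(Y,\sigma)$ in a small neighbourhood $O$ of $0$, set
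$$ \Gamma(Y,\sigma,r)=\exp_{(0,Y)}(rv(Y,\sigma)),\qquad Rf(Y,\sigma)=\int_{r_-}^{r_+}f(\Gamma(Y,\sigma,r))\,\dd r. $$
The map which sends $(Y,\sigma,r)$ to the direction of $\d_r\Gamma$ is a local diffeomorphism into the bundle of past null directions, being a flow box of the geodesic flow. In particular $\Gamma$ is an analytic submersion. For $r$ near $r_-$ the point $\Gamma$ lies in $W$, where $f_j=0$. Hence $Rf_j=|\d_r\Gamma|^{-1}Lf_j(\d_r\Gamma/|\d_r\Gamma|)$ for all such $r$, and integration gives
\begin{equation}\label{Rsmall}
\|Rf_j\|_{L^1(O)}\leq C\e^{-\lambda_j}.
\end{equation}

\emph{The phase.} For fixed $\sigma$, the map $(Y,r)\mapsto\Gamma(Y,\sigma,r)$ has an analytic inverse $(Y(x,\sigma),r(x,\sigma))$ near $x=0$. Let $w(x,\sigma)>0$ be the absolute value of the Jacobian of this inverse. For $\theta=(\zeta,\sigma)\in\C^{n-1}\times\C^{n-2}$ put
$$ P(Y,\zeta)=a(Y_n-\Lambda Y^2)+\zeta\cdot Y,\qquad\phi(x,\theta)=P(Y(x,\sigma),\zeta). $$
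The function $Y_n(x,0)-x_n$ has a critical point at $0$. Along $\gamma$ it equals $-\rho\circ\gamma$, so its Hessian is negative on $\dot\gamma(0)$. This vector spans the kernel of $\dd_xY(0,0)$. For large $\Lambda$ the Hessian of $Y_n-x_n-\Lambda Y^2$ is therefore negative definite. Taking $a$ large and $B$ small, we obtain \eqref{H2}.

The covector $\d_x\phi(0,\theta)$ restricts to $a\,\dd x_n+\zeta$ on $\{x_1=0\}$ and annihilates $v(0,\sigma)$. It thus depends submersively on $\theta$ at $0$, provided that $\dd x_n(\d_\sigma v(0,0))\neq0$. Now $v$ and the vectors $\d_\sigma v$ span $v^\perp$, and $\dd x_n(v)=0$ at $(0,0)$. A spacelike covector cannot vanish on $v^\perp$, so the proviso holds. This proves \eqref{H3}.

\emph{Localization.} Let $\chi^1_N(r)$ and $\chi^2_N(Y)$ be cutoffs equal to $1$ near $0$. We take the support of $\chi^1_N$ small, and then the support of $\chi^2_N$ and the range of $\sigma$ smaller still. In this way $\Gamma$ maps the support of $\chi_N^1\chi_N^2$ into the interior of $B$, and it maps the part of the support of $(1-\chi_N^1)\chi_N^2$ with $r_-\leq r\leq r_+$ outside $K_*$. For real $\sigma$ define
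$$ \tilde I_j(\theta)=\int_Bf_j(x)\,\chi^1_N(r(x,\sigma))\,\chi^2_N(Y(x,\sigma))\,\e^{\phi(x,\theta)/h}w(x,\sigma)\,\dd x. $$
Let $\zeta_j$ be a bounded sequence, and let $b_j(\sigma)$ be admissible and supported near $0$. By \eqref{Rsmall}, the integral of $Rf_j$ against $\chi^2_N(Y)\e^{P(Y,\zeta_j)/h}b_j(\sigma)$ is negligible. Split the integration in $r$ by means of $\chi^1_N$. The part carrying $1-\chi^1_N$ is negligible by Lemma \ref{lem:supp}(a); cutoffs can be inserted near $r_\pm$, where $f_j\circ\Gamma=0$. Consequently
\begin{equation}\label{negl}
\int\tilde I_j(\zeta_j,\sigma)\,b_j(\sigma)\,\dd\sigma\quad\text{is negligible.}
\end{equation}

The amplitudes in $I_j$ and $\tilde I_j$ agree on a fixed ball $|x|<r_2$. On the rest of $K_*\cap B$ we have $\phi(x,0)\leq-r_2^2$, and on all of $K_*\cap B$ we have $\phi(x,0)\leq0$. Let $D_\vartheta$ denote the closed polydisc of radius $\vartheta$. For small $\vartheta$, Lemma \ref{lem:supp}(b) gives, with $c_3=r_2^2/4$ and for large $j$,
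\begin{align}
|I_j-\tilde I_j|&\leq\e^{-2c_3/h}&&\text{for }\theta\in D_{3\vartheta}\text{ with }\sigma\text{ real},\label{diff}\\
|I_j|&\leq\e^{C\vartheta/h}&&\text{on }D_{3\vartheta},\label{growth}
\end{align}
where $C$ does not depend on $\vartheta$ or on the scale.

\emph{Continuation in $\sigma$.} Let $\zeta_j\in D_\vartheta$. Let $\chi^3_N(\sigma)$ be cutoffs equal to $1$ on the real cube $[-\vartheta,\vartheta]^{n-2}$ and supported in its double. By \eqref{growth}, the functions $b_j=\chi_N^3\,\overline{I_j(\zeta_j,\bar\sigma)}$ are admissible. Put $X_j^2=\int\chi^3_N|I_j(\zeta_j,\sigma)|^2\,\dd\sigma$. By \eqref{negl}, \eqref{diff} and the Cauchy--Schwarz inequality, $X_j^2$ is at most $CX_j\e^{-2c_3/h}$ plus a negligible term. Hence $X_j\leq\e^{-c_3/h}$ for large $j$.

A function $H$ which is holomorphic near $D_{3\vartheta}\subset\C^{n-2}$ satisfies
$$ \sup_{D_\vartheta}|H|\leq C_\vartheta\,\|H\|_{L^2([-\vartheta,\vartheta]^{n-2})}^{\alpha}\,\sup_{D_{3\vartheta}}|H|^{1-\alpha}, $$
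where $\alpha\in(0,1)$ depends only on $n$. To see this, first bound $H$ on the real cube by interpolating with Cauchy's estimate for the gradient, and then apply the two constants theorem in each variable in turn. We conclude that
$$ \limsup h\log\sup_{D_\vartheta}|I_j|\leq-\alpha c_3+C\vartheta. $$
For small $\vartheta$ this is \eqref{H4}.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:main}}

\begin{proof}[Proof of the estimate]
If \eqref{est} fails, there are functions $f_j$ supported in $K$ and numbers $\lambda_j>0$ such that
$$ \|f_j\|_{H^s}\leq1,\qquad\|Lf_j\|_{L^1(Z_W)}\leq\e^{-\lambda_j},\qquad\|f_j\|_{L^2(\omega)}\geq j\lambda_j^{-s}. $$
Then $\lambda_j^s\geq j/C$. Let $K_*$ be the low frequency support of this sequence.

The set $W'=W\setminus J^+(K_*)$ is open, and it contains $p_0$ by \eqref{start}. Suppose that $p\in W\setminus W'$ lies in the closure of $W'$. Then $J^-(p)$ meets $K_*$, while $I^-(p)$ does not, because $I^+(K_*)$ is open. Lemma \ref{lem:graze} provides a geodesic which starts in $W$ and grazes $K_*$, contrary to Proposition \ref{prop:ray}. Since $W$ is connected, $W'=W$. In other words,
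$$ K_*\cap J^-(W)=\varnothing. $$

The integers $N=\lceil\lambda_jj^{-1/(2s)}\rceil$ form a scale, and
\begin{equation}\label{contra}
N^s\|f_j\|_{L^2(\omega)}\geq j^{1/2}.
\end{equation}
Cover $\omega$ by finitely many open sets, on each of which there are cutoffs $\chi_N$ equal to $1$ and supported in a chart inside $I^-(W)$. The functions $\chi_N\e^{-ix\cdot\xi_j}$ are admissible whenever $|\xi_j|\leq N$. Hence the Fourier transform of $\chi_Nf_j$ is bounded by $\e^{-N}$ on the ball $|\xi|\leq N$, for large $j$. Since $\chi_Nf_j$ is bounded in $H^s$,
$$ \|\chi_Nf_j\|_{L^2}\leq CN^{n/2}\e^{-N}+CN^{-s}. $$
This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of optimality]
Take a causally convex analytic chart inside $K\cap\omega$ in which $\dd x_1$ is timelike. Let $\chi_N$ be nontrivial cutoffs supported in this chart, and put $f_N=\chi_N\e^{i\Lambda Nx_1}$. A ray $\gamma_v$ with $v\in Z_W$ crosses the chart at most once, and it can be parametrized there by $x_1$. Its velocity on the support of $\chi_N$ lies in a fixed compact set of nonzero null vectors. Therefore
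$$ Lf_N(v)=\int\psi_{N,v}(x_1)\,\e^{i\Lambda Nx_1}\,\dd x_1, $$
where $\psi_{N,v}$ is admissible, uniformly in $v$. Integrating by parts $N$ times gives $|Lf_N|\leq(C/\Lambda)^N$. We fix $\Lambda$ so that $\|Lf_N\|_{L^1(Z_W)}\leq\e^{-N}$. On the other hand, $\|f_N\|_{L^2(\omega)}\geq c$ and $\|f_N\|_{H^s}\leq CN^s$. With $N=\lceil|\log\delta|\rceil$, the function $f_N/(CN^s)$ satisfies the hypotheses of the theorem, and its norm in $L^2(\omega)$ is at least $c'|\log\delta|^{-s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:full}]
Let $\Sigma=\{t=T\}$ with $T>\max_Kt$. This Cauchy hypersurface is connected and not compact, whereas $J^+(K)\cap\Sigma$ is compact. Choose a connected, relatively compact open set $W\subset\{t>\max_Kt\}$ which contains $J^+(K)\cap\Sigma$ and a point $p_0\in\Sigma\setminus J^+(K)$. Then \eqref{start} holds and $K\subset J^-(W)=I^-(W)$. Future-directed rays from $W$ miss $K$, so $Lf$ consists of integrals over entire geodesics.
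\end{proof}

\section{Second application: time-dependent potentials}\label{sec:wave}

\subsection{Gaussian beams}

We recall the standard construction, see \cite{Ra} and \cite{FO}. Let $\gamma$ be an affinely parametrized null geodesic segment between two level sets of $t$. In any tube around $\gamma$ there are functions
$$ v_\tau=\tau^{(n-1)/4}\e^{i\tau\phi}a_\tau,\qquad\tau\geq1. $$
Here $\dd\phi\neq0$, $\im\phi$ is comparable to the squared distance to $\gamma$, and $a_\tau$ is bounded in $C^\infty$ and supported in the tube. In the slab between the two level sets, $\|\Box_gv_\tau\|_{L^2}\leq C\tau^{-1}$. For $q\in C^1$ supported in the slab,
\begin{gather}
\int q|v_\tau|^2\,\dd V_g=\int_\gamma q\,\dd r+O(\tau^{-1/2}\|q\|_{C^1}),\label{conc}\\
\|qv_\tau\|_{H^{-1}}\leq C\tau^{-1}\|q\|_{C^1}.\label{weak}
\end{gather}
The first formula follows from the transport equation and Laplace's method, after normalizing $a_\tau$. The second follows from one integration by parts. The constants are uniform over compact families of segments.

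We also use that the retarded and advanced Green operators $E_q$ and $E_q'$ map $H^{-1}_{\rm comp}$ to $L^2_{\rm loc}$, uniformly for bounded $q$. This is the dual of the energy estimate.

\subsection{End of the proof of Theorem \ref{th:wave}}

Choose a connected open set $W_0$ with $p_0\in W_0$, $\overline{W_0}\subset W$ and $\omega\subset I^-(W_0)$. Let $v\in Z_{W_0}$ be based at $y$. There is $d>0$, independent of $v$, such that the part of $\gamma_v$ where $t\geq t(y)-d$ stays in a fixed compact subset of $W$. Let $\chi(t)$ be smooth, supported in $(t_0,t(y))$ and equal to $1$ on $[t_1,t(y)-d]$. Put $V=\chi v_\tau$, where $v_\tau$ is a beam in a sufficiently thin tube around $\gamma_v$. Then
$$ [\Box_g,\chi]v_\tau=F_-+F_+, $$
where $F_-$ is supported in $Q$ and $F_+$ is supported in $W\cap\{t\geq t(y)-d\}$. We have $\|F_\pm\|_{L^2}\leq C\tau$ and $\|F_\pm\|_{H^{-1}}\leq C$. By \eqref{weak},
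$$ (\Box_g+q_i)V=F_-+F_++O_{H^{-1}}(\tau^{-1}), $$
and the same holds with $V$ and $F_\pm$ replaced by their complex conjugates.

Let $u_1=E_{q_1}F_-$ and $u_2=E'_{q_2}\overline{F_+}$. Since $V$ has compact support and $E'_{q_2}\overline{F_-}$ vanishes for $t>t_1$, we have in $L^2(K)$
$$ u_1=V-E_{q_1}F_++O(\tau^{-1}),\qquad u_2=\overline V+O(\tau^{-1}). $$
The term $E_{q_1}F_+$ is bounded in $L^2(K)$ and is supported in $\{t\geq t(y)-d\}$. On $K$ the function $V$ vanishes for such $t$, because that part of the tube lies in $W$. The resolvent identity now gives
\begin{align*}
\int\overline{F_+}\,(\Lambda_{q_1}-\Lambda_{q_2})F_-\,\dd V_g&=\int(q_2-q_1)u_1u_2\,\dd V_g\\
&=\int(q_2-q_1)|V|^2\,\dd V_g+O(\tau^{-1}).
\end{align*}
The left-hand side is $O(\tau^2\delta)$. By \eqref{conc},
$$ |L(q_1-q_2)(v)|\leq C(\tau^{-1/2}+\tau^2\delta),\qquad v\in Z_{W_0}. $$
Taking $\tau=\delta^{-2/5}$ gives $\|L(q_1-q_2)\|_{L^1(Z_{W_0})}\leq C\delta^{1/5}$. For small $\delta$, the estimate follows from Theorem \ref{th:main} applied to $(q_1-q_2)/2A$ and $W_0$. For the remaining values of $\delta$, it follows from the a priori bound. \qed

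\end{document}
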